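# Approximating Error-Prone Patterns in Regular LDPC Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*— Computing the minimal stopping distance or the minimal $k$-out trapping distance of a low-density parity-check (LDPC) code is known to be NP-hard. This work shows that these distances cannot be approximated within $n^{1-\varepsilon}$, where $n$ is the codeword length and $\varepsilon>0$ is arbitrary. The result holds for $(d_v,d_c)$-regular codes of any prescribed girth, for all $d_v,d_c\ge3$ and all $k<d_v$. It extends to every $k$ once cycle-free trapping sets are excluded. More precisely, it is hard to tell a code having a pattern of size $n^\varepsilon$ from a code having none below a linear size. The reduction is deterministic for $d_v\ge4$. For $d_v=3$ it is randomized with one-sided error, and a deterministic version gives a smaller polynomial factor. Unless NP has subexponential-time algorithms, even the factor $n/2^{(\log\log n)^{3+\varepsilon}}$ is out of reach, whereas $n/\log n$ is attained by exhaustive search. The proofs are based on hashing and do not use the PCP theorem.

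## I. INTRODUCTION

The error floor of an iteratively decoded LDPC code is governed by small sub-structures of its Tanner graph. On the binary erasure channel (BEC) these are the stopping sets [1], and on other channels the trapping sets [2]. In this work, we ask how accurately the size of the smallest such pattern can be estimated in polynomial time.

Krishnan and Shankar [3] proved that deciding the minimal stopping distance is NP-complete. Wang, Kulkarni, and Poor [4] introduced $k$-out trapping sets and extended this theorem to every fixed $k$, also for matrices with $\mathcal O(n)$ ones. Later work established hardness of approximation for the stopping distance [5], [6], but with factors of only $n^{o(1)}$. For the Hamming distance of unrestricted linear codes, the factor $n^{1-\varepsilon}$ was recently reached by Hair and Sahai [7].

The main contribution of this work is the factor $n^{1-\varepsilon}$, whose exponent is optimal, for stopping and trapping distances within each regular family of codes. The result has three further consequences.

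1) Neither regularity nor a large constant girth makes the problem appreciably easier.
2) It is hard to tell whether the frame-error rate (FER) on a BEC decays like $2^{-n^{\varepsilon}}$ or like $2^{-\Omega(n)}$.
3) In the worst case, searching through the patterns of logarithmic size is nearly the best polynomial-time estimate.

Several ingredients have precedents. Marx [8] created gaps for monotone circuits by taking a conjunction over a perfect hash family, and Umans [9] amplified such gaps with dispersers. Our hash functions and dispersers are those of Guruswami, Umans, and Vadhan [10]. Lossless hashing and uniquely matched labels are also central in [7], within a different construction. Our clusters are a bounded-degree version of the cliques in [4], and high-girth graphs were used to complete check degrees in [11].

Section II gives the definitions, and Section III states the results. Section IV creates the gap for an auxiliary problem, which Section V transfers to regular Tanner graphs. Section VI lists what remains open.

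## II. PRELIMINARY & FORMULATION

### A. Stopping Sets & Trapping Sets

A Tanner graph is $(d_v,d_c)$-regular if its $n$ variable nodes have degree $d_v$ and its check nodes have degree $d_c$. Our intermediate graphs may have parallel edges, but the final ones do not. Logarithms are to base 2.

For a set $S$ of variable nodes, let $u(S)$ be the number of check nodes joined to $S$ by exactly one edge. The subgraph induced by $S$ consists of $S$, its neighboring checks, and the edges between them.

*Definition 1:* A non-empty set $S$ is a *$k$-out trapping set* if $u(S)=k$, and a *stopping set* if $u(S)=0$. It is *cyclic* if its induced subgraph contains a cycle. The minimal sizes of a stopping set, a $k$-out trapping set, and a cyclic $k$-out trapping set are denoted by $d_S$, $d_{T,k}$, and $d^\circ_{T,k}$. They are set to $n$ if no such set exists.

Suppose that a non-empty $S$ induces a forest in a regular graph with $d_v\ge3$. The forest has $d_v|S|$ edges and at most $|S|+(d_v|S|+u(S))/2$ vertices, so

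$$u(S)\ge(d_v-2)|S|+2\ge d_v. \tag{1}$$

Hence $d^\circ_{T,k}=d_{T,k}$ for $k<d_v$. On the other hand, $d_{T,d_v}=1$ in every simple regular graph. The need to exclude such trivial patterns was raised in [4, Sec. VI-D], and cyclicity is our way of doing so.

An algorithm *approximates* a distance $d$ *within* $\alpha$ if its output lies between $d$ and $\alpha d$.

### B. Hash Functions & Dispersers

Throughout, $\varphi$ is a 3-CNF formula with at most $m$ variables and $m$ clauses. By padding, $m$ is a large power of two. Assignments are vectors in $\mathbb F_2^m$, with unit vectors $e_1,\dots,e_m$. For a clause $C$, the linear map $f_C:\mathbb F_2^m\to\mathbb F_2^3$ reads the variables of $C$.

Put $\rho=2m^2$ and $q=\rho^2$. Let $K=\rho^\lambda$ with $1\le\lambda\le m$, and let $\Sigma=\mathbb F_q^\lambda$, so that $|\Sigma|=K^2$. Fix an irreducible polynomial $E$ of degree $m$ over $\mathbb F_q$, which can be found deterministically in time $m^{\mathcal O(1)}$ [12]. Regard $w\in\mathbb F_2^m$ as a polynomial of degree less than $m$, and define

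$$h_y(w)=\big((w^{\rho^i}\bmod E)(y)\big)_{0\le i<\lambda}\in\Sigma,\qquad y\in\mathbb F_q .$$

These maps are $\mathbb F_2$-linear because $\rho$ is a power of two. By [10, Theorem 3.3], every non-empty $W\subseteq\mathbb F_2^m$ with $|W|\le K$ satisfies

$$\sum_y|h_y(W)|\ge\big(q-(m-1)(\rho-1)\lambda\big)|W|>q|W|/2 .$$

We use two immediate consequences.

- **(H1)** If $|W|\ge K$, there are at least $K$ distinct pairs $(y,h_y(w))$ with $w\in W$.
- **(H2)** If $0<|W|\le K$, there are $w\in W$ and $y$ such that no other element of $W$ has the value $h_y(w)$.

We also use the extractors of [10, Theorem 1.5], in the following weaker form.

- **(D)** For $\nu\ge2\kappa$ and $0<\eta<1/2$, there is a map assigning to each string in $\{0,1\}^\nu$ at most $(\nu/\eta)^{\mathcal O(1)}$ strings in $\{0,1\}^\kappa$, computable in time $(\nu/\eta)^{\mathcal O(1)}$. Any $4^\kappa$ strings are together assigned at least $(1-\eta)2^\kappa$ distinct strings.

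## III. HARDNESS OF APPROXIMATION

### A. Existing Results

1) *Stopping Distance:* For general Tanner graphs, approximation within $c\log n$ is NP-hard for some $c>0$ [6]. Approximation within $2^{(\log n)^{1-\varepsilon}}$ is impossible unless NP has quasi-polynomial-time algorithms [5].

2) *Trapping Sets:* Deciding whether $d_{T,k}\le t$ is NP-complete [4, Theorem 1]. Inapproximability is known for other notions of trapping set, which involve parity or additional degree conditions [6], [13].

3) *Hamming Distance:* Deciding the minimal Hamming distance $d_H$ is NP-complete for regular codes of all degrees at least three [11]. For unrestricted matrices, the factor $n^{1-\varepsilon}$ is NP-hard for $d_H$ [7]. The same factor is NP-hard for the nearest codeword problem, by work of OpenAI and Song (see [14]). The theorem of [7] imposes no degree constraints. It also makes no claim about $d_S$, which can be far below $d_H$, although its method may adapt to stopping sets.

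### B. Minimum $k$-out Trapping Distance

*Theorem 1:* Fix integers $d_v,d_c\ge3$, $k\ge0$, and $g$. There is a $\delta>0$ such that, for every $\varepsilon>0$, a polynomial-time reduction maps $\varphi$ to a simple $(d_v,d_c)$-regular Tanner graph $G$ of girth at least $g$ with the following properties.

- **(Y)** If $\varphi$ is satisfiable, then for every $j\le k$, $G$ has a cyclic $j$-out trapping set of size at most $n^\varepsilon$.
- **(N)** If $\varphi$ is unsatisfiable, then for every $j\le k$, $G$ has no cyclic $j$-out trapping set of size at most $\delta n$.

For $d_v\ge4$ the reduction is deterministic. For $d_v=3$ it is randomized: (Y) always holds, and (N) holds with probability $1-o(1)$. For $d_v=3$ there is also a deterministic reduction with $\delta n$ replaced by $n^\beta$, where $\beta>0$ depends only on $d_c$.

*Theorem 2:* For every fixed $0<\gamma<1$, *Theorem 1* holds with $n^\varepsilon$ replaced by $2^{\mathcal O((\log\log n)^3)}$, for a reduction running in time $2^{\mathcal O(m^\gamma)}$.

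*Corollary 1:* Fix $d_v,d_c\ge3$, $k$, $g$, and $\varepsilon>0$, and consider $(d_v,d_c)$-regular graphs of girth at least $g$. The following statements hold for $d^\circ_{T,k}$, and hence for $d_S$ and for $d_{T,k}$ with $k<d_v$.

1) For $d_v\ge4$, approximation within $n^{1-\varepsilon}$ is NP-hard.
2) For $d_v=3$, polynomial-time approximation within $n^{1-\varepsilon}$ implies $\mathrm{NP}=\mathrm{ZPP}$, and approximation within $n^{\beta-\varepsilon}$ is NP-hard.
3) Polynomial-time approximation within $n/2^{(\log\log n)^{3+\varepsilon}}$ implies that 3-SAT is solvable in time $2^{\mathcal O(m^\gamma)}$ for every $\gamma>0$ (by a randomized algorithm if $d_v=3$).

*Proof:* Apply *Theorem 1* with $\varepsilon/2$, or *Theorem 2*. In case (Y) the output of the algorithm is below the threshold of (N), so the algorithm decides $\varphi$. The randomized reduction errs only on unsatisfiable formulas. It therefore gives $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$. ∎

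Taking $d_v>\max(k,3)$ strengthens [4, Theorem 1] to the factor $n^{1-\varepsilon}$ for every fixed $k$. The following simple bound shows how little room is left.

*Proposition 1:* For fixed degrees and $k$, $d^\circ_{T,k}$ can be approximated within $n/\log n$ in polynomial time.

*Proof:* A smallest cyclic $k$-out trapping set has at most $k+1$ connected components, since it suffices to keep one cyclic component and those with $u>0$. The connected sets of size $s$ can be listed in time $2^{\mathcal O(s)}n^{\mathcal O(1)}$. We can thus find the distance if it is at most $\log n$. Otherwise we output $n$. ∎

*Remark 1:* Iterative decoding on a BEC fails exactly when the erased bits contain a stopping set [1]. For a fixed erasure probability $0<p_e<\delta$, the FER is therefore at least $p_e^{\,n^\varepsilon}$ in case (Y). In case (N) it is $2^{-\Omega(n)}$ by the Chernoff bound.

## IV. CREATING THE GAP

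### A. The Rule System Framework

*Definition 2:* A *rule system* consists of a finite set of nodes, one of which is the *root*, and of rules $x\to Y$. Here the *head* $x$ is a node and $Y$ is a set of nodes. A set $S$ is *closed* if it contains the root and meets $Y$ for every rule $x\to Y$ with $x\in S$.

We write $x\to y$ for $x\to\{y\}$, and call $x$ *forbidden* if $x\to\emptyset$ is a rule. The *size* of the system is the number of nodes, plus the number of rules, plus $\sum|Y|$. The *cost* of $S$ is $|S|$ plus the number of rules with head in $S$.

*Proposition 2:* The formula $\varphi$ can be mapped deterministically to a rule system of size $N\ge m$ such that, if $\varphi$ is unsatisfiable, every closed set has at least $N/8$ nodes. Either of the following can be guaranteed in addition.

- (a) For any fixed $\varepsilon>0$, the time is polynomial, and a satisfiable $\varphi$ has a closed set of cost at most $N^\varepsilon$.
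- (b) For any fixed $0<\gamma<1$, $N=2^{\Theta(m^\gamma)}$, the time is $N^{\mathcal O(1)}$, and a satisfiable $\varphi$ has a closed set of cost $2^{\mathcal O(\log^3m)}$.

The proof starts from a weaker object.

*Definition 3:* A *$K$-test* of cost $\tau$ is a rule system with distinguished *outputs* $O(\iota,y,s)$, where $\iota$ takes at most $2m$ values, $y\in\mathbb F_q$, and $s\in\Sigma$. It must have two properties.

- If $\varphi$ is satisfiable, some closed set has cost at most $\tau$ and at most $2mq$ outputs.
- If $\varphi$ is unsatisfiable, every closed set has at least $K$ outputs.

We give two constructions, each running in time polynomial in its size.

### B. A Test of Polynomial Size

A closed set with few outputs singles out only a few prefixes of assignments. Some hash function separates all of them, and their hash values can then serve as names.

*Lemma 1:* There is a $K$-test of size and cost $K^{\mathcal O(1)}$.

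*Proof:* Let $\mathbb F$ be the field with $m^2K^2$ elements, which has characteristic two. For $z\in\mathbb F$, put $\pi_z(w)=\sum_i w_iz^{i-1}$. Let $\mathcal F$ be the family of all maps $h_y$ and $f_C$.

Besides the root and the outputs $O(i,y,s)$, there are nodes $P(z,i,a,b)$ and $Q(z,i,a,b,f,s)$. Here $z,a\in\mathbb F$, $1\le i\le m$, $b\in\mathbb F_2$, $f\in\mathcal F$, and $s$ lies in the codomain of $f$. The node $Q$ stands for a prefix $w$ of length $i$ with last bit $b$, $\pi_z(w)=a$, and $f(w)=s$. The rules are as follows.

1) $\mathrm{root}\to\{P(z,m,a,b):a,b\}$ for every $z$.
2) $P(z,i,a,b)\to\{Q(z,i,a,b,f,s):s\}$ for every $f$.
3) $Q(z,i,a,b,f,s)\to P(z,i,a,b)$.
4) For $i\ge2$,
$$Q(z,i,a,b,f,s)\to\{Q(z,i-1,\,a+b\pi_z(e_i),\,b',\,f,\,s+bf(e_i)):b'\in\mathbb F_2\}.$$
For $i=1$, the node is forbidden unless $a=\pi_z(be_1)$ and $s=f(be_1)$.
5) $Q(z,i,a,b,h_y,s)\to O(i,y,s)$.
6) $Q(z,m,a,b,f_C,s)$ is forbidden if $s$ falsifies $C$.

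The size is $K^{\mathcal O(1)}$. Given a satisfying assignment, take the root and the nodes describing its prefixes, padded with zeros. They form a closed set with $mq$ outputs.

Conversely, let $S$ be closed with fewer than $K$ outputs. Let $W_i$ be the set of vectors $w$ supported on the first $i$ coordinates such that $O(i,y,h_y(w))\in S$ for all $y$. By (H1), $|W_i|<K$.

Two distinct vectors collide under $\pi_z$ for fewer than $m$ values of $z$. The sets $W_1,\dots,W_m$ contain fewer than $mK^2$ pairs in total. We can therefore fix $z$ such that $\pi_z$ is injective on each $W_i$. We prove the following claim by induction on $i$.

*If $P(z,i,a,b)\in S$, there is a $w\in W_i$ with $\pi_z(w)=a$ such that every $Q(z,i,a,b,f,s)\in S$ has $s=f(w)$.*

For $i=1$, take $w=be_1$. For $i\ge2$, consider any $Q(z,i,a,b,f,s)\in S$; by rule 2, one exists for each $f$. Rules 4 and 3 and the induction hypothesis give $w'\in W_{i-1}$ with

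$$\pi_z(w')=a+b\pi_z(e_i),\qquad f(w')=s+bf(e_i).$$

By injectivity, the first equation determines $w'$, independently of $f$ and $s$. Take $w=w'+be_i$.

In both cases, $\pi_z(w)=a$ and $s=f(w)$ for all the nodes in question. Rules 2 and 5 then give $w\in W_i$, which proves the claim.

By rule 1, the claim applies with $i=m$. By rules 2 and 6, the resulting $w$ satisfies every clause. ∎

### C. A Test of Small Cost

The cost in *Lemma 1* grows with $K$ because of the many values of $z$. The next test uses only the $q$ maps $h_y$. It needs to separate just one vector from the others at a time.

*Lemma 2:* There is a $K$-test of size $K^{\mathcal O(\log m)}$ and cost $m^{\mathcal O(\log m)}$.

*Proof:* The outputs are $O(I,y,s)$, where $I$ ranges over the dyadic intervals of $\{1,\dots,m\}$. Let $V_I$ be the space of vectors supported on $I$.

A *task* on $I$ is a list of pairs $(f,T)$. Each $f$ is a linear map on $V_I$ into a space of size at most $K^2$, and $T$ assigns a node to each element of that space. A vector $w\in V_I$ *passes* the task in $S$ if $T(f(w))\in S$ for all pairs. A *condition* on $f(w)$ is the pair in which $T$ sends the allowed values to the root and all other values to a forbidden node.

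Algorithm 1 builds a *module* for a task. A node *calls* a task if it has a rule pointing to the entry of a fresh module for that task.

---

**Algorithm 1** The module for a task $\{(f_j,T_j)\}_j$ on $I$

1. Create an entry node $X_0$.
2. If $|I|=1$, create a node $X(w)$ for each of the two $w\in V_I$. Add $X_0\to\{X(w):w\in V_I\}$ and all rules $X(w)\to T_j(f_j(w))$, and stop.
3. Otherwise, split $I$ into halves $I'$ and $I''$. Create nodes $X_1(y,a)$, $X_2(y,a,y',b)$, and $X_3(y,a,y',b,j,s)$, for $y,y'\in\mathbb F_q$, $a,b\in\Sigma$, and $s$ in the codomain of $f_j$.
4. Let $\mathcal A$ be the task $\{(h_y,X_1(y,\cdot))\}_y$ on $I'$. Let $\mathcal B_{y,a}$ be the task $\{(h_{y'},X_2(y,a,y',\cdot))\}_{y'}$ on $I''$.
5. $X_0$ calls $\mathcal A$.
6. $X_1(y,a)$ calls $\mathcal B_{y,a}$ and has the rule $X_1(y,a)\to O(I',y,a)$.
7. $X_2(y,a,y',b)$ has the rule $X_2(y,a,y',b)\to O(I'',y',b)$. For each $j$, it calls $\mathcal A$ extended by the condition $h_y(\cdot)=a$ and the pair $(f_j,X_3(y,a,y',b,j,\cdot))$.
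8. $X_3(y,a,y',b,j,s)$ calls $\mathcal B_{y,a}$ extended by the condition $h_{y'}(\cdot)=b$ and the pair $(f_j,T_j(s+\cdot))$.

---

The root calls the task on $\{1,\dots,m\}$ whose conditions are the clauses. Every task has at most $q+2$ pairs, and the recursion has depth $\log m$. Each level multiplies the size by $K^{\mathcal O(1)}$.

Let $S$ be closed with fewer than $K$ outputs. We show by induction on $|I|$ that *whenever the entry of a module is in $S$, some vector passes its task*. This is clear for $|I|=1$.

Otherwise, let $W'$ be the set of vectors passing $\mathcal A$. It is non-empty by Line 5 and the induction hypothesis. By Line 6 and (H1), $|W'|<K$. By (H2), there are $w'\in W'$ and $y$ such that $w'$ is the only element of $W'$ with the value $a=h_y(w')$. In particular, $X_1(y,a)\in S$.

Likewise, the set $W''$ of vectors passing $\mathcal B_{y,a}$ is non-empty by Line 6, and has fewer than $K$ elements by Line 7. Choose $w''\in W''$ and $y'$ such that $w''$ is its only element with the value $b=h_{y'}(w'')$. Then $X_2(y,a,y',b)\in S$.

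Fix $j$. Some vector passes the task called in Line 7. It lies in $W'$ and has the value $a$, so it equals $w'$. Hence $X_3(y,a,y',b,j,f_j(w'))\in S$. For the same reason, the vector passing the task called in Line 8 is $w''$. Thus $T_j(f_j(w')+f_j(w''))\in S$ for every $j$, and $w'+w''$ passes the task. Applied to the top module, this shows that $\varphi$ is satisfiable.

Now let $w$ be a satisfying assignment. Start from the root. In each module called by a selected node, let $w'$ and $w''$ be the restrictions of $w$ to the two halves. Select the entry and all nodes $X_1,X_2,X_3$ with

$$a=h_y(w'),\qquad b=h_{y'}(w''),\qquad s=f_j(w').$$

If $|I|=1$, select the entry and $X(w|_I)$. Also select the outputs $O(I,y,h_y(w|_I))$.

In every called task, all nodes $T(f(w|_I))$ are then selected, so the set is closed. It has at most $2mq$ outputs. Each level multiplies its cost by $m^{\mathcal O(1)}$. ∎

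### D. Amplification

*Lemma 3:* There are absolute integer constants $c_0,c_1$ with the following property. For each $1\le\kappa\le m$, there is a rule system with $2^\kappa$ *exits*, which head no rules, such that:

- if $\varphi$ is satisfiable, some closed set has cost at most $\tau$ and at most $\theta=m^{c_0}$ exits;
- if $\varphi$ is unsatisfiable, every closed set has at least $(1-1/m)2^\kappa$ exits.

One may take either

- (a) size and $\tau$ at most $(m2^\kappa)^{c_1}$, or
- (b) size at most $(m2^\kappa)^{c_1\log m}$ and $\tau=m^{c_1\log m}$.

*Proof:* Take the least $K=\rho^\lambda\ge4^\kappa$, so that $K\le2m^24^\kappa$. Use the test of *Lemma 1* for (a), and that of *Lemma 2* for (b). Encode its outputs by distinct strings of length $\nu=\lceil\log(2mqK^2)\rceil=\mathcal O(m)$. Let $\{0,1\}^\kappa$ be the set of exits, and apply (D) with $\eta=1/m$. For each output $o$ and each exit $x$ assigned to it, add the rule $o\to x$. Each output receives $m^{\mathcal O(1)}$ rules, and the assertions follow. ∎

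*Proof of Proposition 2:* Choose $\kappa_1,\dots,\kappa_r$ with $r\le m/2$. Put $L_j=\kappa_j+\dots+\kappa_r$ and $L=L_1$. Let $\Lambda\ge m$ be an integer such that the system of *Lemma 3* for $\kappa_j$ has size at most $\Lambda2^{L_j}$ for every $j$. Let $\tau$ bound all their costs.

Arrange copies of these systems in a tree. Level 1 is one copy for $\kappa_1$. Every exit at level $j<r$ is the root of its own copy for $\kappa_{j+1}$. To each of the $2^L$ exits $x$ at level $r$, attach a tail $x\to x_1\to\dots\to x_{r\Lambda}$ of new nodes.

Level $j$ has $2^{L-L_j}$ copies, so the total size satisfies

$$r\Lambda2^L\le N\le4r\Lambda2^L .$$

If $\varphi$ is unsatisfiable, every closed set contains at least $(1-1/m)^r2^L\ge2^L/2$ exits of level $r$. It contains their tails, and hence at least $N/8$ nodes.

If $\varphi$ is satisfiable, use the small closed set of *Lemma 3* in each copy that is reached. At most $\theta^j$ exits are reached at level $j$, so the cost is at most

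$$r\theta^r(\tau+2\Lambda). \tag{2}$$

For (a), choose integer constants $\ell$ and $r$ with $c_0/\ell+2c_1/r<\varepsilon$. Take all $\kappa_j=\ell\log m$ and $\Lambda=\tau=m^{c_1(\ell+1)}$. Then $N$ is polynomial in $m$, and $N\ge m^{r\ell}$. The bound (2) equals $3rm^{c_0r+c_1(\ell+1)}$, which is at most $N^\varepsilon$ for large $m$.

For (b), put $B=c_1\log m$ and $L_1=\lceil m^\gamma\rceil$. Define $\kappa_j=\lceil L_j/B\rceil$ and $L_{j+1}=L_j-\kappa_j$ until zero is reached. Since $L_{j+1}\le(1-1/B)L_j$, we have $r=\mathcal O(\log^2m)$. The size of the $j$-th system is at most $(2m)^B2^{L_j}$, so $\Lambda=(2m)^B$ is admissible. Then $N=2^{\Theta(m^\gamma)}$, and (2) is $2^{\mathcal O(\log^3m)}$. ∎

*Remark 2:* A monotone circuit of polynomial size can decide whether a given set of nodes contains a closed set: it repeatedly deletes the heads of violated rules and tests whether the root survives. Hence the minimum weight of a satisfying assignment of a monotone circuit with $n$ inputs and unbounded depth is NP-hard to approximate within $n^{1-\varepsilon}$. For comparison, Dinur and Safra [15] obtained $2^{(\log n)^{1-o(1)}}$ already at depth three; see [16] for a recent account.

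## V. FROM RULE SYSTEMS TO REGULAR CODES

Fix $d_v,d_c,k,g$ and a rule system of large size $N$. Constants in this section depend only on $d_v,d_c,k,g$. We use two auxiliary lemmas, which are proved in the appendices.

*Lemma 4 (Covers):* For each degree bound there is a $c>0$ with the following property. For every large prime $p$, each Tanner graph within that bound has an $|SL_2(\mathbb F_p)|$-fold cover of girth at least $c\log p$. The cover is computable in time polynomial in its size.

Call a $(d_v,d_c)$-regular graph *$\sigma$-expanding* if $u(S)\ge1+|S|/20$ for every non-empty $S$ with $|S|\le\sigma$.

*Lemma 5 (Fillers):* For large $M$, a $\sigma$-expanding graph with $\Theta(M)$ variable nodes can be constructed in time $M^{\mathcal O(1)}$ as follows:

- (a) for $d_v\ge3$, at random, with $\sigma=\Omega(M)$ and success probability $1-o(1)$;
- (b) for $d_v\ge4$, deterministically, with $\sigma=\Omega(M)$;
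- (c) for $d_v\ge3$, deterministically, with $\sigma=M^{\beta'}$, where $\beta'>0$ depends only on the degrees.

In (a), the graph is regular even when the construction fails.

### A. Rules as Check Nodes

*Lemma 6:* One can construct a Tanner graph $G_0$ with $\mathcal O(N)$ nodes, variable degrees at most 5, and check degrees at most 3, whose variable nodes include the nodes of the rule system. Every stopping set of $G_0$ contains a closed set. Every closed set of cost $\tau$ is contained in a stopping set of size $\mathcal O(\tau\log N)$.

*Proof:* First add the rule $x\to\mathrm{root}$ for every node $x$ other than the root. This leaves the closed sets unchanged and at most doubles their costs. Then proceed as follows.

- If $x$ heads $l$ rules, create copies $x_1,\dots,x_l$. Link $x,x_1,\dots,x_l$ in a chain by checks of degree two.
- Let $x\to Y$ be the $i$-th of these rules. If $Y=\emptyset$, attach a check of degree one to $x_i$. Otherwise, build a balanced binary tree of variable nodes with root $x_i$ and leaves labeled by the elements of $Y$. Join each inner vertex and its two children by one check.
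- For each node $y$, connect all leaves labeled $y$ to $y$ by a balanced binary tree with root $y$ (a single edge if there is one leaf). Replace each edge of this tree by a check having one edge to the child and two edges to the parent.

The degree bounds are immediate. Let $S$ be a stopping set. A chain lies entirely inside or entirely outside $S$. If an inner vertex of a rule's tree is in $S$, so is one of its children. In the trees of the third kind, a child in $S$ forces its parent into $S$.

Thus $S$ contains a node of the rule system, and it meets $Y$ whenever it contains the head of a rule $x\to Y$. By the added rules, it contains the root.

Conversely, given a closed set, take the chains of its nodes. For each of their rules, take a path from $x_i$ to a leaf whose label $y$ is in the closed set, and the path from that leaf to $y$. No check is met by exactly one edge. ∎

### B. Clusters & Fillers

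To tolerate $k$ violated checks, we replicate the variables along an expander.

There is an absolute constant $\alpha>0$ and there are arbitrarily large graphs $\Gamma$ with the following properties. The maximum degree is 3, most vertices have degree 2, and every cut has at least $\alpha$ times as many edges as its smaller side has vertices. To see this, subdivide every edge of a cubic graph of edge expansion $\alpha_0$ [17]. Take the side $T$ of a cut whose set $T_0$ of original vertices is the smaller one. If the cut has $b$ edges, then $b\ge\alpha_0|T_0|$ and $|T|\le4|T_0|+b/2$.

Put $k_1=k+d_v(40k+d_c)$, and fix an integer $R>k_1(1+1/\alpha)$. Fix $\Gamma$ with at least $5R+d_v$ vertices of degree 2. Transform $G_0$ as follows.

1) Replace each variable node by a *cluster*. This is a copy of $\Gamma$ whose vertices are variable nodes and whose edges are checks of degree two.
2) Replace each check of $G_0$ by $R$ copies. Attach every edge of every copy to its own degree-2 vertex of the appropriate cluster.
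3) In each cluster, at least two edges are still needed to bring all variable degrees to $d_v$. Divide the missing edges into groups of two or three, and attach each group to a new check.
4) Add a variable node $v^*$. Join it to $d_v-1$ of the checks from step 1 in the root's cluster, and to a new check $c^*$.

Let $G_1$ consist of $d_c$ disjoint copies of the result. Its variable degrees equal $d_v$, and its check degrees are at most 3. The number $\omega=\mathcal O(N)$ of edges needed to raise all check degrees to $d_c$ is divisible by $d_c$.

Take a filler $F$ from *Lemma 5*, with $M$ a sufficiently large constant multiple of $N$. Greedily choose $\omega/d_c$ checks of $F$ at mutual distances greater than 160. Delete them, and attach the $\omega$ freed edges to the deficient checks of $G_1$. The resulting graph $G_2$ is $(d_v,d_c)$-regular and has $\Theta(N)$ variable nodes.

*Lemma 7:* Suppose that $F$ is $\sigma$-expanding and that every closed set has at least $N/8$ nodes. Let $S$ be a non-empty set of variable nodes of $G_2$ with $|S|\le\sigma_0:=\min(\sigma,N/9)$. Then $u(S)\ge1$. If $u(S)\le k$, then $|S|\le s_0:=k_1/\alpha+40k+d_c$.

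*Proof:* Let $S_F$ be the part of $S$ in $F$. Consider a component of the subgraph that it induces in $F$ before the deletion, and suppose that this component has $s$ variable nodes.

If it contains two or more deleted checks, each of them starts a path of length 80 inside the component. These paths are disjoint and have 40 variable nodes each. So the component contains at most $\max(1,s/40)$ deleted checks. By expansion, at least $s/40$ of its degree-one checks survive. Surviving checks have no neighbors outside $F$, so

$$u(S)\ge|S_F|/40. \tag{3}$$

Assume $u(S)\le k$. Let $S'$ be the part of $S$ in the clusters. By (3), $|S\setminus S'|\le40k+d_c$. Call a check *lonely* if exactly one edge joins it to $S'$. A lonely check is either counted by $u(S)$ or adjacent to $S\setminus S'$. Hence there are at most $k_1$ lonely checks.

Call a cluster *on* if more than half of it lies in $S$. Call a variable node *dissenting* if it is outside $S$ in an on-cluster, or inside $S$ in another cluster. Each edge of $\Gamma$ with exactly one end in $S$ gives a lonely check. There are therefore at most $k_1/\alpha$ dissenting nodes in total.

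Suppose that, in some copy of $G_0$, a check has exactly one edge to the variables whose clusters are on. At least $R-k_1/\alpha>k_1$ of its $R$ copies avoid the dissenting nodes. These are all lonely, a contradiction.

So in each copy of $G_0$ the on-clusters form a stopping set or the empty set. There are at most $|S|<N/8$ of them, so by *Lemma 6* no cluster is on. Thus $|S'|\le k_1/\alpha$, and $|S|\le s_0$.

Finally, suppose $u(S)=0$. By (3), $S_F$ is empty. Then the check $c^*$ excludes each $v^*$ from $S$, so $S=S'$. There are now no lonely checks and no dissenting nodes. Since no cluster is on, $S$ is empty, a contradiction. ∎

### C. The Final Graph

*Proof of Theorems 1 and 2:* Start from the rule system of *Proposition 2*. Use part (a) with $\varepsilon/2$ for *Theorem 1*, and part (b) for *Theorem 2*. Construct $G_2$, and put $s_1=k(d_v+1)^{s_0}$.

By *Lemma 4* with a constant prime, $G_2$ has a cover $G$ with a constant number of sheets, at least $k$, and with girth greater than $\max(g,2,2s_1)$. The graph $G$ is simple and regular, and $n=\Theta(N)$.

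*The satisfiable case:* By *Lemma 6*, a closed set of cost $\tau$ gives a stopping set of $G_0$ containing the root. The union of its clusters in one copy is a stopping set of $G_2$. The preimage of this union is a stopping set of $G$ of size $\mathcal O(\tau\log N)$, which is cyclic by (1).

Add to it $j\le k$ nodes lying over the corresponding $v^*$. Each has $d_v-1$ checks that were already met twice. Its remaining check lies over $c^*$ and is met exactly once. The result is a cyclic $j$-out trapping set.

Its size is at most $n^\varepsilon$ in *Theorem 1*. In *Theorem 2*, $\log\log n=\Theta(\log m)$, so its size is $2^{\mathcal O((\log\log n)^3)}$.

*The unsatisfiable case:* Let $\tilde S$ be a non-empty set of variable nodes of $G$ with $|\tilde S|\le\sigma_0$ and $u(\tilde S)\le k$. Let $S$ be its projection to $G_2$. Every check counted by $u(S)$ lies under a check counted by $u(\tilde S)$. Hence $u(S)\le k$, and *Lemma 7* gives $s:=|S|\le s_0$.

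By *Lemma 7*, every non-empty subset of $S$ has $u\ge1$. We can thus order $S$ as $v_1,\dots,v_s$ so that, for each $i$, some check has exactly one edge to $\{v_i,\dots,v_s\}$, and this edge ends at $v_i$.

Let $n_i$ be the number of nodes of $\tilde S$ over $v_i$. At these nodes, the lifts of that edge lead to $n_i$ distinct checks. Each such check is counted by $u(\tilde S)$ or is adjacent to a node of $\tilde S$ over $v_1,\dots,v_{i-1}$. Therefore

$$n_i\le k+d_v(n_1+\dots+n_{i-1}).$$

It follows that $|\tilde S|\le k(d_v+1)^{s}\le s_1$. Since the girth exceeds $2s_1$, the set $\tilde S$ is not cyclic.

With the fillers (a) or (b), we have $\sigma_0\ge\delta n$ for a constant $\delta>0$. With the filler (c), we have $\sigma_0\ge n^{\beta'/2}$ for large $n$. Only the filler (a) is random, and the satisfiable case does not use its expansion. ∎

## VI. CONCLUSION & FUTURE RESEARCH

Stopping and trapping distances of regular LDPC codes have been shown to be inapproximable within $n^{1-\varepsilon}$. This is an asymptotic worst-case statement with very small $\delta$, and it does not limit exhaustive methods at short lengths such as those of [4]. Three questions are left open.

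1) For $d_v=3$, the full factor is proved only by a randomized reduction. Applied to padded unsatisfiable formulas, a deterministic version of *Theorem 1* would produce explicit $(3,d_c)$-regular codes with linear stopping distance. We know of no such construction for general $d_c$.
2) The best achievable factor lies between $n/2^{(\log\log n)^{3+\varepsilon}}$ and $n/\log n$, under the assumption in *Corollary 1*. We have not determined whether $n/(\log n)^{c}$ is hard for some constant $c$.
3) The small sets in (Y) meet many checks three times, so they are not codewords or near-codewords. Our theorems therefore do not give hardness for the Hamming distance of regular codes.

## APPENDIX I
## PROOF OF *Lemma 4*

The argument is that of Margulis [18]. Properly color the edges with a bounded number of colors. Assign to the colors matrices that freely generate a free subgroup of $SL_2(\mathbb Z)$.

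The cover has the nodes $(x,A)$, where $x$ is a node of the graph and $A\in SL_2(\mathbb F_p)$. An edge from a variable node $v$ to a check $x$, with matrix $A_e$, lifts to the edges from $(v,A)$ to $(x,AA_e)$.

A cycle of length $l$ in the cover projects to a non-backtracking closed walk. Consecutive edges of this walk have different colors. It therefore gives a reduced word of length $l$ that equals the identity modulo $p$. Over $\mathbb Z$ this word is not the identity, and its entries have absolute value $2^{\mathcal O(l)}$. Hence $l=\Omega(\log p)$. ∎

## APPENDIX II
## PROOF OF *Lemma 5*

*(a) Random fillers:* Round $M$ up to a multiple of $d_c$. As in Gallager's ensemble [19], take $d_v$ independent uniform partitions of the $M$ variable nodes into checks of size $d_c$.

Fix $S$ with $|S|=s\le M/(2d_c)$, and expose its $d_vs$ edges one at a time. Each edge hits an already occupied check with conditional probability at most $2d_cs/M$. The probability that some set of size $s$ has at least $5s/4$ such repeats is at most

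$$\Big(\frac{eM}{s}\Big)^s\,2^{d_vs}\Big(\frac{2d_cs}{M}\Big)^{5s/4}=\big(c_2(s/M)^{1/4}\big)^s ,$$

where $c_2$ depends only on the degrees. For a small constant $\delta_0>0$, the sum over $s\le\delta_0M$ is $\mathcal O(M^{-1/4})$.

Outside this event, $u(S)>d_vs-5s/2\ge s/2$. A single node has $u=d_v$. Thus

$$u(S)\ge\max(2,s/2)\ge1+s/4\qquad\text{for }1\le s\le\delta_0M. \tag{4}$$

*(b) Explicit fillers for $d_v\ge4$:* We combine a spectral expander with a graph of constant size, following the method of [20], [21]. Let $\delta_0$ be the constant in (4) for the degrees $(d_v-1,d_c)$, and put $\lambda_0=\delta_0/(4d_c^2)$.

Take an explicit graph $Z$ of constant degree $\Delta$ on $M'=\Theta(M)$ vertices, whose non-trivial normalized eigenvalues are at most $\lambda_0$ in absolute value [17]. By repeating edges, we may assume that $D=\Delta^{d_c-1}$ is a large multiple of $d_c$. Then $\delta_0D\ge7$, and by (a) there is a $(d_v-1,d_c)$-regular graph $H$ on $D$ variable nodes satisfying (4).

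Every walk $(z_1,\dots,z_{d_c})$ in $Z$ gives an *outer* check with $d_c$ new variable nodes. The $i$-th of these belongs to the *block* $(i,z_i)$. Each block has $D$ variable nodes, and we place a copy of $H$ on it. The resulting graph is $(d_v,d_c)$-regular.

Let $0<|S|\le\lambda_0\delta_0DM'$. Call a block *heavy* if it contains more than $\delta_0D$ elements of $S$. Let $s_H$ count the elements of $S$ in heavy blocks, and let $s_L=|S|-s_H$. The number $b$ of heavy blocks satisfies $b\le s_H/(\delta_0D)\le\lambda_0M'$.

Fix positions $i\ne j$. By the expander mixing lemma [17] for $Z^{|i-j|}$, at most $Db(b/M'+\lambda_0)\le2\lambda_0Db$ walks have heavy blocks in both positions. So at most $2d_c^2\lambda_0Db\le s_H/2$ elements of heavy blocks share their outer check with another heavy block.

The outer checks therefore give $u(S)\ge s_H/2-s_L$. If $s_L>0$, the copies of $H$ give $u(S)\ge1+s_L/4$. We distinguish two cases.

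- If $s_L\ge s_H/4$, the second bound gives $u(S)\ge1+|S|/20$.
- Otherwise, the first bound gives $u(S)>s_H/4>|S|/5$. This is at least $1+|S|/20$, because $|S|>\delta_0D\ge7$.

*(c) Fillers of large girth:* Apply *Lemma 4* to the complete bipartite graph with $d_c$ variable nodes and $d_v$ checks, using a prime with $p^3=\Theta(M)$. The cover has girth $g'=\Omega(\log M)$.

Suppose $|S|=s\ge1$ and $u(S)\le s/2$. Delete the degree-one checks from the induced subgraph. What remains has $b\ge5s/2$ edges and at most $s+b/2\le9b/10$ vertices, so its average degree is at least $20/9$.

A graph of average degree $d\ge2$ and girth at least $g'$ has at least $(d-1)^{g'/2-1}$ vertices [22]. Our subgraph has at most $(d_v+1)s$ vertices, so $s>M^{\beta'}$ for a constant $\beta'>0$. All smaller sets thus have $u(S)>s/2$, and we conclude as in (4). ∎

## REFERENCES

[1] C. Di, D. Proietti, E. Telatar, T. J. Richardson, and R. L. Urbanke, "Finite-length analysis of low-density parity-check codes on the binary erasure channel," *IEEE Trans. Inform. Theory*, vol. 48, 2002.

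[2] T. Richardson, "Error floors of LDPC codes," in *Proc. 41st Allerton Conf.*, 2003.

[3] K. M. Krishnan and P. Shankar, "Computing the stopping distance of a Tanner graph is NP-hard," *IEEE Trans. Inform. Theory*, vol. 53, 2007.

[4] C.-C. Wang, S. R. Kulkarni, and H. V. Poor, "Exhausting error-prone patterns in LDPC codes," arXiv preprint, Sept. 2006.

[5] K. M. Krishnan and L. S. Chandran, "Hardness of approximation results for the problem of finding the stopping distance in Tanner graphs," in *Proc. FSTTCS*, 2006.

[6] A. McGregor and O. Milenkovic, "On the hardness of approximating stopping and trapping sets," *IEEE Trans. Inform. Theory*, vol. 56, 2010.

[7] I. M. Hair and A. Sahai, "Resolving the hardness of approximation factor for the Euclidean shortest vector problem and more," arXiv:2612.12869, 2026.

[8] D. Marx, "Completely inapproximable monotone and antimonotone parameterized problems," *J. Comput. Syst. Sci.*, vol. 79, 2013.

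[9] C. Umans, "Hardness of approximating $\Sigma_2^p$ minimization problems," in *Proc. FOCS*, 1999.

[10] V. Guruswami, C. Umans, and S. Vadhan, "Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes," *J. ACM*, vol. 56, no. 4, 2009.

[11] C. Jia, Q. Peng, K. Liu, G. Wang, and G. Yan, "On the intractability of the minimum distance problem for regular LDPC codes," arXiv:2606.23161, 2026.

[12] V. Shoup, "New algorithms for finding irreducible polynomials over finite fields," *Math. Comp.*, vol. 54, 1990.

[13] A. Dehghan and A. H. Banihashemi, "Hardness results on finding leafless elementary trapping sets and elementary absorbing sets of LDPC codes," arXiv:1711.10543, 2017.

[14] S. Gao, "Mathematics and efficiency of Song's CVP hardness reduction," arXiv:2610.39211, 2026.

[15] I. Dinur and S. Safra, "On the hardness of approximating label-cover," *Inform. Process. Lett.*, vol. 89, 2004.

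[16] V. Guruswami, B. Lin, X. Ren, and X. Zheng, "On the approximability of parameterized minimum monotone satisfying assignment," arXiv:2607.06852, 2026.

[17] S. Hoory, N. Linial, and A. Wigderson, "Expander graphs and their applications," *Bull. Amer. Math. Soc.*, vol. 43, 2006.

[18] G. A. Margulis, "Explicit constructions of graphs without short cycles and low density codes," *Combinatorica*, vol. 2, 1982.

[19] R. G. Gallager, *Low-Density Parity-Check Codes*. Cambridge, MA: MIT Press, 1963.

[20] N. Alon and M. Capalbo, "Explicit unique-neighbor expanders," in *Proc. FOCS*, 2002.

[21] R. Asherov and I. Dinur, "Bipartite unique-neighbour expanders via Ramanujan graphs," arXiv:2301.03072, 2023.

[22] N. Alon, S. Hoory, and N. Linial, "The Moore bound for irregular graphs," *Graphs Combin.*, vol. 18, 2002.
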